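\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DM}{\mathcal{D}_M}
\newcommand{\HK}{\mathcal{H}_K}
\newcommand{\lo}{\lambda_{oc}}
\newcommand{\ai}{a_\infty}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Loss of Resolution for Time Reversal in Random Underwater Acoustic Channels with General Mode Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

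\begin{document}

\maketitle

\begin{abstract}
We study time reversal in a random Pekeris waveguide, whose propagating modes leak power into the ocean bottom. The high-frequency form of the focal spot was known when each mode is coupled only to its nearest neighbors, and the widening of the spot had been observed numerically. We remove the nearest neighbor hypothesis. For every transverse covariance with finite trace, the refocused profile given by the full coupled power equations converges, uniformly in the water column, to the cosine transform of the solution of an explicit diffusion equation. The mirror may be smaller than the wavelength. We prove that the half-maximum width of the limit profile increases strictly with the propagation distance, unless the perturbation is independent of depth, and we find the optimal bounds on its final value for exponentially correlated media. Under an irreducibility condition the convergence is also uniform in the propagation distance, except in narrow windows above the cutoff frequencies, where the diffraction limit can reappear at long range.
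\end{abstract}

\section*{Introduction}

In a time-reversal experiment, an array records the field radiated by a source and sends it back in reverse chronological order, so that it refocuses on the source. Random scattering usually sharpens the focal spot \cite{derode,book}. In a closed waveguide the reason is that scattering shares the power equally among the propagating modes \cite{book,papa}. An underwater channel is open. Scattering also sends power into the bottom \cite{kohler,gomez2}, and it does so mostly from the high order modes, which carry the fine details of the source.

The effect of this leakage on refocusing was analyzed by Gomez \cite{gomez}. His main result \cite[Theorem 3.7]{gomez} expresses the transverse profile, in the limit of a large number of modes, through a diffusion equation with one reflecting and one absorbing boundary. It has three limitations. First, the coupled power equations are replaced by a tridiagonal system in which only the last mode radiates. Nearest neighbor coupling is the usual basis of continuum approximations \cite{gloge,kohler,gomez2}, including the more recent one of Garnier \cite{garnier}. It is motivated by a band-limiting idealization. However, the transverse spectrum of a perturbation confined to the water column is an entire function, so no nonzero perturbation is exactly band-limited. Second, for a mirror of the size of the wavelength, \cite[Theorem 3.8]{gomez} only gives convergence against fixed trigonometric polynomials, and these do not resolve the focal spot. Third, the growth of the width of the spot with the distance is supported by numerical illustrations and is not proved.

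This paper removes the three limitations. In Theorem \ref{thm1} we keep all the coupling coefficients and all the radiative losses, and we only ask the transverse covariance to have finite trace. The limit is again a diffusion, whose coefficient is a series with the coefficient of \cite{gomez} as its first term. The convergence is uniform in depth, for mirrors of any size. In Theorem \ref{thm2} we prove that the spot widens strictly with the distance, and in Theorem \ref{thm3} we give the optimal bounds on its final width. For the exponential longitudinal correlation of \cite{gomez} and an index of refraction $n_1\le2.37$, the first zero of the profile ends up between $6/5$ and $2$ times the diffraction limit, whatever the transverse covariance, provided that the perturbation depends on depth. In Theorem \ref{thm4} we find the threshold that decides whether the high-frequency and long-distance limits commute.

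We use convergence of quadratic forms in the sense of Mosco \cite{mosco}. Diffusion limits of symmetric Markov chains on $\mathbb{Z}^n$ were obtained in \cite{stroock} for bounded jumps and in \cite{bk,bku} for unbounded jumps. In our problem the limit coefficient may be unbounded, the chain may nearly split into sublattices, and the absorbing condition has to be extracted from the resonances of the continuous spectrum. We therefore give a direct proof. The monotonicity of the width rests on the total positivity of one-dimensional heat kernels, which is classical \cite{km,karlin}.

The paper is organized as follows. Section \ref{sec1} describes the waveguide and its modes. Section \ref{sec2} recalls the coupled power equations and introduces the limit diffusion. Section \ref{sec3} states and discusses the results on time reversal. The proofs are gathered in the Appendix.

\section{Waveguide Model}\label{sec1}

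We use the two-dimensional model of \cite{gomez}. The depth is $x\ge0$, the range is $z$, and the pressure vanishes at $x=0$. The index of refraction is $n_1>1$ in the water column $[0,d)$ and $1$ below. In the region $[0,d]\times[0,L/\epsilon]$ the squared index is perturbed by $\sqrt\epsilon\,V(x,z)$, where $V$ is a real, centered, measurable random field with
\[
\E[V(x_1,z_1)V(x_2,z_2)]=\gamma_0(x_1,x_2)R(z_1-z_2),\qquad R(0)=1 .
\]
Let $P(\kappa)=\int_0^\infty R(z)\cos(\kappa z)dz$. We assume throughout that $P$ is continuous and that
\begin{equation}\label{hyp}
\int_0^d\gamma_0(x,x)dx<\infty,\qquad 0<P(\kappa)\le \frac{C}{1+\kappa^2}.
\end{equation}
The case treated in \cite{gomez} is $R(z)=e^{-a|z|}$, for which $P(\kappa)=a/(a^2+\kappa^2)$. Gaussian correlations are also allowed.

The transverse spectrum of the perturbation is
\[
S(s)=\E[\hat v(s)^2],\qquad\text{where}\quad \hat v(s)=\int_0^1v(y)\cos(sy)dy,\quad v(y)=V(yd,0).
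\]
We set
\[
\M=\{m\in\mathbb{N},\ m\ge1:\ S(m\pi)>0\},\qquad g=\gcd\M\quad\text{if }\M\ne\emptyset .
\]
Since the cosines form a basis of $L^2(0,1)$, the set $\M$ is empty if and only if $V(\cdot,0)$ is almost surely independent of depth. We have $g=1$ as soon as $S(\pi)>0$, for instance when $\gamma_0$ is strictly positive definite. A larger value of $g$ expresses a symmetry: $g$ is even when the perturbation is symmetric about mid-depth.

\subsection{Spectral Decomposition of the Unperturbed Waveguide}

Let $k$ be the wavenumber in the bottom at the carrier frequency, and $\lo=2\pi/(n_1k)$ the wavelength in the water. We write
\[
\theta=\sqrt{1-1/n_1^2},\qquad K=n_1k\theta d=\frac{2\pi\theta d}{\lo},\qquad b(u)=\sqrt{1-\theta^2u^2}.
\]
The continuum limit is $K\to\infty$. The following description of the modes is taken from \cite{wilcox}; see also \cite[Section 1.1]{gomez}.

The propagating modes correspond to the roots in $(0,K)$ of $\tan\sigma=-\sigma/\sqrt{K^2-\sigma^2}$. These roots are given by
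\begin{equation}\label{disp}
\sigma_j+\arcsin u_j=j\pi,\qquad u_j=\sigma_j/K,\qquad j=1,\dots,N,
\end{equation}
where $N$ is the largest integer such that
\[
\delta=K-(N-1/2)\pi>0 .
\]
Thus $\delta\in(0,\pi]$ is the distance to the last cutoff. We keep the last root even when it is very close to $K$. The modal wavenumbers are $\beta_j=n_1k\,b(u_j)$, and on $[0,d]$ the normalized modes are
\[
\phi_j(x)=\sqrt{\frac{2\nu_j}{d}}\sin\frac{\sigma_jx}{d},\qquad \nu_j=\frac{\zeta_j}{1+\zeta_j},\qquad \zeta_j=\sqrt{K^2-\sigma_j^2}.
\]
This form of the normalization follows from that of \cite{gomez}, because $\sin^2\sigma_j=u_j^2$ and $\sin2\sigma_j=-2\sigma_j\zeta_j/K^2$.

The radiating modes are indexed by $\gamma\in(0,k^2)$, or equivalently by $\eta=d\sqrt{n_1^2k^2-\gamma}\in(K,K/\theta)$. On $[0,d]$,
\[
\phi_\gamma(x)=A_\gamma\sin\frac{\eta x}{d},\qquad A_\gamma^2=\frac{d\,\xi}{\pi(\xi^2\sin^2\eta+\eta^2\cos^2\eta)},\qquad \xi=\sqrt{\eta^2-K^2}.
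\]
The spectral theorem gives, for $f\in L^2(0,d)$, the Bessel inequality
\begin{equation}\label{bessel}
\int_0^{k^2}\Big|\int_0^df(x)\phi_\gamma(x)dx\Big|^2d\gamma\le\int_0^d|f(x)|^2dx .
\end{equation}

\section{Mode Coupling in Random Waveguides}\label{sec2}

\subsection{Coupled Power Equations}

Let $C_{jl}=\int_0^d\phi_j\phi_lV(x,0)dx$, and define $C_{j\gamma}$ in the same way. For $j\neq l$ set
\[
\Gamma_{jl}=\frac{k^4\,\E[C_{jl}^2]}{2\beta_j\beta_l}P(\beta_j-\beta_l),\qquad
\Lambda_j=\int_0^{k^2}\frac{k^4\,\E[C_{j\gamma}^2]}{2\beta_j\sqrt\gamma}P(\beta_j-\sqrt\gamma)\,d\gamma .
\]
For a mixing field $V$, in the limit $\epsilon\to0$ and under the forward scattering approximation, the mean power $\T_j^l(L)$ transferred from mode $l$ to mode $j$ is the $(j,l)$ entry of $e^{-L\A_K}$, where
\begin{equation}\label{cpe}
(\A_Kf)_j=\Lambda_jf_j+\sum_{l\ne j}\Gamma_{jl}(f_j-f_l).
\end{equation}
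See \cite{kohler,gomez2,garnier} and \cite[Proposition 3.3]{gomez}. As in \cite{gomez}, these equations are our starting point, and we do not revisit their derivation. We normalize $\Lambda_j$ as in \cite{garnier}; the value printed in \cite{gomez} is half of it. Our statements and proofs are unchanged if all the $\Lambda_j$ are multiplied by a fixed positive constant.

\subsection{The Limit Diffusion}

With $c_0=(2n_1^4\theta^2d^2)^{-1}$, define for $u\in(0,1]$
\begin{equation}\label{coef}
\ai(u)=\sum_{m\ge1}a_m(u),\qquad a_m(u)=c_0\frac{(m\pi)^2S(m\pi)}{b(u)^2}\,P\Big(\frac{m\pi\theta u}{d\,b(u)}\Big).
\end{equation}
For $R(z)=e^{-a|z|}$ this is
\begin{equation}\label{coefexp}
\ai(u)=\frac{\pi^2}{2an_1^4d^2\theta^2}\sum_{m\ge1}\frac{m^2S(m\pi)}{1-\big(1-\frac{m^2\pi^2}{a^2d^2}\big)\theta^2u^2},
\end{equation}
and the term $m=1$ is the coefficient of \cite[Theorem 3.7]{gomez}. By \eqref{hyp} we have $a_m(u)\le CS(m\pi)/u^2$ and $\sum_mS(m\pi)<\infty$. Hence $\ai$ is continuous on $(0,1]$. It is bounded below by a positive constant if $\M\ne\emptyset$. It is unbounded near $0$ when $\sum_m m^2S(m\pi)=\infty$, as happens for $\gamma_0=e^{-|x_1-x_2|}$.

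For $\M\ne\emptyset$, let $\A$ be the self-adjoint operator on $L^2(0,1)$ associated with the form
\[
\En(f)=\int_0^1\ai\,|f'|^2du,\qquad f\in\mathcal V=\{f\in H^1(0,1):\ f(1)=0,\ \En(f)<\infty\}.
\]
It has compact resolvent. We denote its eigenvalues by $0<\lambda_1<\lambda_2<\cdots$ and its normalized eigenfunctions by $\psi_n$, with $\psi_1>0$ on $[0,1)$. The function $\T_1(L,\cdot)=e^{-L\A}1$ solves
\[
\partial_L\T_1=\partial_u(\ai\partial_u\T_1),\qquad (\ai\partial_u\T_1)(L,0^+)=0,\qquad\T_1(L,1)=0,\qquad\T_1(0,u)=1 .
\]
For $\M=\emptyset$ we set $\En=0$ and $\T_1=1$.

\section{Time Reversal in a Waveguide}\label{sec3}

A point source at a fixed depth $x_0\in(0,d)$ emits a broadband pulse. The mirror is an interval $\DM\subset[0,d]$ of positive length $|\DM|$, which may depend on the frequency. According to \cite[Section 3.5]{gomez}, the mean refocused wave is the time-reversed pulse multiplied by the transverse profile
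\[
\frac14\sum_{j,l=1}^NM_{jj}\T_j^l(L)\phi_l(x_0)\phi_l(x),\qquad M_{jj}=\int_{\DM}\phi_j^2\,dx .
\]
We denote by $\HK(x,L)$ this profile multiplied by $2d\lo/(\theta|\DM|)$. (The factor $2$ is absent from \cite{gomez}, whose explicit formula for $M_{jj}$ is twice the above integral.) We also set
\[
H(\tx,L)=\int_0^1\T_1(L,u)\cos(2\pi u\tx)du .
\]

\subsection{Refocused Transverse Profile in the Continuum Limit}

Our only condition on the mirror is
\begin{equation}\label{mirror}
\lim_{K\to\infty}\frac1{\lo}\max_{x\in\DM}\dist\Big(x,\frac dg\mathbb Z\Big)=+\infty .
\end{equation}
It holds whenever $|\DM|/\lo\to\infty$, which is the case $\alpha_M<1$ of \cite{gomez}. For $g=1$ it only says that the mirror is not confined within a bounded number of wavelengths from the surface or the bottom. It then covers the case $\alpha_M=1$ of \cite{gomez}, as well as arbitrarily small mirrors.

\begin{thm}\label{thm1}
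Assume that $\M\ne\emptyset$ and that \eqref{mirror} holds. For all $0<L_0<L_1<\infty$,
\[
\lim_{K\to\infty}\ \sup_{L\in[L_0,L_1]}\ \sup_{x\in[0,d]}\Big|\HK(x,L)-H\Big(\frac{\theta(x-x_0)}{\lo},L\Big)\Big|=0 .
\]
If $|\DM|/\lo\to\infty$, one can take $L_0=0$, and the conclusion also holds for $\M=\emptyset$, with $H(\tx,L)=\sinc(2\pi\tx)$.
\end{thm}

Here $\sinc t=\sin t/t$. The proof is given in Section \ref{pf1}. In the full system the modes deep inside the spectrum radiate too, but in the limit all the losses concentrate at $u=1$. The uniformity in $x$ shows that there is no secondary focus in the water column. Condition \eqref{mirror} cannot be dropped, as the two examples of Section \ref{examples} show.

\subsection{Loss of Resolution}

From now on $\M\ne\emptyset$. Let $\bar H(\tx,L)=H(\tx,L)/H(0,L)$. As $L\to\infty$, it converges uniformly to
\[
\bar H(\tx,\infty)=\int_0^1\psi_1(u)\cos(2\pi u\tx)du\Big/\int_0^1\psi_1(u)du .
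\]
For $\ell\in[0,1)$ and $L\in[0,\infty]$, the half-width of the spot at level $\ell$ is
\[
X_\ell(L)=\inf\{\tx>0:\ \bar H(\tx,L)\le\ell\}.
\]
Thus $2X_{1/2}$ is the full width at half maximum and $X_0$ is the first zero, both in units of $\lo/\theta$. The value $X_0(0)=1/2$ is the diffraction limit $\lo/(2\theta)$.

\begin{thm}\label{thm2}
\begin{enumerate}
\item For every $\ell\in[1/6,1)$, the function $L\mapsto X_\ell(L)$ is finite and strictly increasing on $[0,\infty]$, and $X_\ell(L)\to X_\ell(\infty)$ as $L\to\infty$.
\item If $P$ is nonincreasing on $[0,\infty)$ and $\theta^2\le\pi^2/12$, the same holds for every $\ell\in[0,1)$, and $X_0(\infty)<1$.
\end{enumerate}
\end{thm}

The condition on $\theta$ holds for $n_1\le2.37$, so it includes the value $n_1=2$ of the simulations in \cite{gomez}. By Theorems \ref{thm1} and \ref{thm2}, resolution is lost if and only if the perturbation depends on depth.

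Let $X_\ell^-$ and $X_\ell^+$ be the values taken by $X_\ell(\infty)$ when $\ai$ is replaced by
\[
a^-(u)=\frac1{u^2}\qquad\text{and}\qquad a^+(u)=\frac1{1-\theta^2u^2}.
\]
The first one is a universal constant, and the second one depends only on $n_1$.

\begin{thm}\label{thm3}
Let $R(z)=e^{-a|z|}$. Let $\ell\in[1/6,1)$, or let $\ell\in[0,1)$ and $\theta^2\le\pi^2/12$. Then
\[
X_\ell^-<X_\ell(\infty)<X_\ell^+ ,
\]
and these bounds are the infimum and the supremum of $X_\ell(\infty)$ over all $a>0$ and all $\gamma_0$ with $\M\neq\emptyset$. Moreover $3/5<X_0^-<2/3$, and $X_0(\infty)>X_0^-$ for every $n_1$.
\end{thm}

These two theorems are proved in Sections \ref{pf2} and \ref{pf3}. The lower bound is approached by media with a long longitudinal correlation length, and the upper bound by media with a short one. In between, for $\M=\{1\}$ and $ad=\pi$, the coefficient is constant. Then $\bar H(\tx,\infty)=\cos(2\pi\tx)/(1-16\tx^2)$, and the spot is exactly $3/2$ times wider than the diffraction limit.

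\subsection{Long Propagation Distances and Cutoff Frequencies}

An experiment takes place at a fixed frequency, so it is natural to ask whether Theorem \ref{thm1} is uniform in $L$ after normalization. The answer depends on the rate at which the last mode is depleted,
\[
r_K=\Lambda_N+\sum_{l<N}\Gamma_{Nl}.
\]
We show in Lemma \ref{rates} that
\begin{equation}\label{rK}
c\min(K^2,K^3\delta)\le r_K\le C\min(K^2,K^3\delta).
\end{equation}
Let $\Lambda_\infty(K)$ be the smallest eigenvalue of $\A_K$, which is the long-range decay rate of the guided power. For $0\le r<\lambda_1$, let $\psi^{(r)}=1+r(\A-r)^{-1}1$. This function solves $-(\ai\psi')'=r\psi$, with no flux at $0$ and $\psi(1)=1$.

\begin{thm}\label{thm4}
Assume that $g=1$ and that \eqref{mirror} holds. Let $K\to\infty$ along a sequence such that $r_K\to r\in[0,\infty]$. Then $\Lambda_\infty(K)\to\min(\lambda_1,r)$. Moreover, with $\tx=\theta(x-x_0)/\lo$:
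\begin{enumerate}
\item If $r>\lambda_1$, in particular if $K^3\delta\to\infty$, then for every $L_0>0$
\[
\sup_{L\ge L_0}\ \sup_{x\in[0,d]}\Big|\frac{\HK(x,L)}{\HK(x_0,L)}-\bar H(\tx,L)\Big|\longrightarrow0 .
\]
\item If $r<\lambda_1$ and $S(s)=O(s^{-2})$, then
\[
\sup_{x\in[0,d]}\bigg|\lim_{L\to\infty}\frac{\HK(x,L)}{\HK(x_0,L)}-\frac{\int_0^1\psi^{(r)}(u)\cos(2\pi u\tx)du}{\int_0^1\psi^{(r)}(u)du}\bigg|\longrightarrow0 .
\]
In particular, if $K^3\delta\to0$, the long-range profile is $\sinc(2\pi\tx)$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{pf4}. The decay of $S$ required in the second part holds if $\gamma_0$ is of class $C^2$. Since $\psi^{(r)}(1)\neq0$, the two limits do not commute in that case. Just above its cutoff, the last mode lives almost entirely in the bottom, where the medium is not random. It acts as a reservoir that slowly feeds the other modes and fills them evenly. This happens only in windows of $K$ of length $O(K^{-3})$.

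\section*{Conclusion}

The diffusive description of the refocused wave does not depend on the nearest neighbor idealization. It holds for the full coupled power equations, for every transverse covariance of finite trace, with the coefficient \eqref{coef}. The focal spot widens strictly as soon as the perturbation depends on depth, and for exponentially correlated media its final width lies between two optimal bounds. For $g=1$ the description is valid at all large distances, except very close to the cutoff frequencies.

Some points are left open. The monotonicity of the width at half maximum is proved for all media, but that of the first zero only under the conditions of the second part of Theorem \ref{thm2}. Theorem \ref{thm4} does not give the profile at the threshold $r=\lambda_1$, and it does not cover $g\ge2$.

\section{Appendix}

Below, $K$ is large and tends to infinity along an arbitrary sequence. The constants $c,C>0$ do not depend on $K$. A vector $f\in\mathbb R^N$ is identified with the step function equal to $f_j$ on $((j-1)/N,j/N]$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,1)$. A continuous function $\vp$ also stands for the vector $(\vp(j/N))_j$. Products of vectors are taken componentwise. The quadratic form of $\A_K$ is
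\[
\En_K(f)=\langle\A_Kf,f\rangle=\frac1N\sum_{j<l}\Gamma_{jl}(f_j-f_l)^2+\frac1N\sum_j\Lambda_jf_j^2 .
\]

\subsection{Estimates of the Coupling Coefficients}

Equation \eqref{disp} gives $\pi/2<\sigma_{j+1}-\sigma_j<\pi$, $N=K/\pi+O(1)$ and $|u_j-j/N|\le C/K$. It also gives $\sigma_j\to j\pi$ for fixed $j$. Since $\arcsin$ is $1/2$-H\"older, we have for fixed $m$, uniformly in $j$,
\begin{equation}\label{spacing}
\sigma_{j+m}-\sigma_j=m\pi+O(K^{-1/2}),\qquad\sigma_{N-m}=(N-m-1/2)\pi+O(K^{-1/2}).
\end{equation}
For $j<N$ we have $\zeta_j^2\ge\pi K/2$, so that $\nu_j=1+O(K^{-1/2})$. For the last mode, \eqref{disp} reads $\delta=K-\sigma_N+\arcsin(\zeta_N/K)$, whence
\begin{equation}\label{last}
\zeta_N\le K\delta\le\zeta_N^2+2\zeta_N .
\end{equation}
We put $N'=N$ if $\zeta_N\ge1$, and $N'=N-1$ otherwise. Then $\nu_j\ge1/2$ for all $j\le N'$, and $\delta\le3/K$ if $N'=N-1$.

Using $2\sin(sy)\sin(ty)=\cos((t-s)y)-\cos((t+s)y)$, we can write
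\[
\Gamma_{jl}=K^2\nu_j\nu_lJ(\sigma_j,\sigma_l),\qquad\Lambda_j=K^2\nu_j\int_K^{K/\theta}J(\sigma_j,\eta)\rho(\eta)d\eta ,
\]
where
\begin{gather*}
J(s,t)=\frac{c_0\,B(s,t)P(\Delta(s,t))}{b(s/K)b(t/K)},\qquad B(s,t)=\E\big[(\hat v(t-s)-\hat v(t+s))^2\big],\\
\Delta(s,t)=\frac{\theta(t^2-s^2)}{Kd\,\big(b(s/K)+b(t/K)\big)},\qquad
\rho(\eta)=\frac1\pi\frac{\alpha}{\alpha^2\sin^2\eta+\cos^2\eta},\quad\alpha=\sqrt{1-K^2/\eta^2}.
\end{gather*}
Indeed $\rho(\eta)d\eta$ is the image of $(d/2)A_\gamma^2d\gamma$ under the change of variable $\gamma\mapsto\eta$.

By Plancherel's theorem and \eqref{hyp}, $\E\int_0^\infty(\hat v^2+\hat v'^2)ds<\infty$. Since $\sup_{[n,n+1]}\hat v^2\le\int_n^{n+1}(2\hat v^2+\hat v'^2)ds$, the quantity
\begin{equation}\label{tail}
\Sigma(t)=\sum_{n\ge[t]}\ \sup_{[n,n+1]}S\quad\text{is finite for $t\geq0$ and tends to $0$ as }t\to\infty .
\end{equation}
The sum of $S$ over any set of points of $[t,\infty)$ with mutual distances larger than $1$ is at most $\Sigma(t)$. The functions $S$ and $B$ are bounded and continuous. Moreover $B(s,t)\le2S(t-s)+2S(t+s)$, and $B(s,t)-S(t-s)\to0$ uniformly as $s+t\to\infty$.

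For $0<s<K$ and $0<t<K/\theta$ we have $c|t-s|(s+t)/K\le|\Delta(s,t)|\le C|t-s|$. With \eqref{hyp} we obtain
\begin{equation}\label{upper}
J(s,t)\le C_\ve\frac{S(t-s)+S(t+s)}{b(t/K)\,(1+(t-s)^2)}\qquad\text{if }s+t\ge\ve K .
\end{equation}
From \eqref{spacing} we also get, for fixed $m\geq1$ and $\ve>0$,
\begin{equation}\label{limit}
N^{-2}\Gamma_{j,j+m}-m^{-2}a_m(j/N)\longrightarrow0\qquad\text{uniformly for }\ve\le j/N\le1-\ve .
\end{equation}

The next lemma describes the continuous spectrum. Let $\varrho(d\eta)=\rho(\eta)d\eta/b(\eta/K)$ on $(K,K/\theta)$, and let $K_1=K(1+1/\theta)/2$.

\begin{lem}\label{density}
The total mass of $\varrho$ is at most $CK$, and $\varrho([t,t+1])\le C$ for $K\le t\le K_1$. Moreover, fix $C_0$, and let $p\in\pi(\mathbb Z+1/2)$ satisfy $K-3/K\le p\le K+C_0$. Then there is an interval $I\subset(K,K/\theta)$, all of whose points are within $O(K^{-1/2})$ of $p$, such that $\int_I\rho\ge c$.
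\end{lem}

\pf For $\eta\in[t,t+1]$ and $t\geq K$ we have $\int_0^1\sin(ty)\sin(\eta y)dy\ge1/4$. Applying \eqref{bessel} to $f(x)=\sin(tx/d)$ gives $\int_t^{t+1}\rho\le C$. On $[K,K_1+1]$ the function $b(\eta/K)$ is bounded below. On $[K_1,K/\theta]$ we have $\rho\le1/(\pi\alpha)\le C$, and $\int d\eta/b(\eta/K)\le CK$. This proves the upper bounds.

For the lower bound put $t=(p-K)_++1/K$ and $\alpha_0=\sqrt{t/K}$, so that $1/K\le\alpha_0\le t$. Let $I=\max(p,K)+[\alpha_0,2\alpha_0]$. On $I$ we have $t\le\eta-K\le3t$, hence $c\alpha_0\le\alpha\le C\alpha_0$. We also have $|\cos\eta|\le|\eta-p|\le5\alpha_0$. Therefore $\rho\ge c/\alpha_0$ on $I$, which has length $\alpha_0$. $\blacksquare$

\begin{lem}\label{rates}
For $j\ge N/2$ we have $(\A_K)_{jj}\le CK^2\nu_j$. For every $m\in\M$ there are $j_0$ and $c>0$ such that
\[
\Gamma_{j,j+m}\ge cK^2\nu_{j+m}\quad(j_0\le j\le N-m),\qquad\Lambda_j\ge cK^2\quad(N'-m<j\le N').
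\]
In particular \eqref{rK} holds if $\M\neq\emptyset$.
\end{lem}

\pf The upper bound follows from \eqref{upper}, because $\int(1+(\eta-K)^2)^{-1}\varrho(d\eta)\le C$ by Lemma \ref{density}.

If $s$ is large enough and $t-s$ is close enough to $m\pi$, then $B(s,t)\ge S(m\pi)/2$ and $\Delta(s,t)$ is bounded, so $J(s,t)\ge c$. With \eqref{spacing} this gives the bound on $\Gamma_{j,j+m}$.

For $N'-m<j\le N'$ take $p=(j+m-1/2)\pi$. Either $j+m>N$, and then $p\ge K$, or $j+m=N=N'+1$, and then $p=K-\delta\ge K-3/K$. So Lemma \ref{density} applies. On $I$ we have $\eta-\sigma_j=m\pi+O(K^{-1/2})$, which gives the bound on $\Lambda_j$.

Finally $\Gamma_{N-m,N}\le r_K=(\A_K)_{NN}$, so $r_K$ is comparable to $K^2\nu_N$. By \eqref{last}, $\nu_N$ is comparable to $\min(1,K\delta)$. $\blacksquare$

\subsection{Convergence of the Coupled Power Equations}

Let $\mathcal C$ be the set of functions $\vp$ with $\vp(1)=0$ and $\vp'\in C_c^\infty(0,1)$. It is dense in $L^2(0,1)$. If $\M\ne\emptyset$ it is also dense in $\mathcal V$, because $f\mapsto f'$ is an isometry from $(\mathcal V,\En)$ onto $L^2(\ai du)$.

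\begin{lem}\label{limsup}
For every $\vp\in\mathcal C$ we have $\En_K(\vp)\to\En(\vp)$.
\end{lem}

\pf Let $\vp'$ be supported in $[\ve,1-\ve]$. If $\vp_j\ne\vp_l$, then $\sigma_j+\sigma_l\ge\ve N$, and \eqref{upper} gives
\[
\Gamma_{jl}(\vp_j-\vp_l)^2\le C\big[S(\sigma_l-\sigma_j)+S(\sigma_l+\sigma_j)\big].
\]
The pairs with $l-j>m_0$ therefore contribute at most $C(\Sigma(m_0)+\Sigma(\ve N))$ to $\En_K(\vp)$. By \eqref{limit}, the pairs with a fixed value $l-j=m$ form a Riemann sum that tends to $\int a_m\vp'^2$. Finally, $\vp_j\ne0$ implies $\eta-\sigma_j\ge\ve N$ for all $\eta>K$. Summing over $j$ before integrating, we get
\[
\frac1N\sum_j\Lambda_j\vp_j^2\le\frac CN\int\sum_{j\le(1-\ve)N}\big[S(\eta-\sigma_j)+S(\eta+\sigma_j)\big]\varrho(d\eta)\le C\,\Sigma(\ve N).
\]
We let $K\to\infty$, then $m_0\to\infty$, and use \eqref{tail}. $\blacksquare$

\medskip
Let $\En_K^\circ\le\En_K$ be the form obtained by deleting all the terms that involve the index $N$.

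\begin{lem}\label{liminf}
Assume $\M\ne\emptyset$. For every $f\in\mathbb R^N$,
\begin{equation}\label{trace}
f_j^2\le C\,\frac{N+1-j}N\,\En_K(f),\qquad j\le N'.
\end{equation}
If $\En_K(f_K)$ is bounded, there are $F_0,\dots,F_{g-1}\in\mathcal V$ such that, along a subsequence,
\[
\max_{j\le N'}\big|f_{K,j}-F_{j\bmod g}(j/N)\big|\to0,\qquad\liminf\En_K^\circ(f_K)\ge\frac1g\sum_{i=0}^{g-1}\En(F_i).
\]
\end{lem}

\pf Choose a finite set $\M_0\subset\M$ with greatest common divisor $g$, and a value $j_0$ for which Lemma \ref{rates} holds for all $m\in\M_0$. We build a graph on the positive integers. Its edges are the pairs $(j,j+m)$ with $j\ge j_0$ and $m\in\M_0$, together with one more edge for each $j<j_0$, chosen as follows.

Fix $m\in\M$. The sequence $n\mapsto\hat v((m+2nj)\pi)$ in $L^2(\mathbb P)$ starts from a nonzero value and tends to $0$. Let $n$ be the first index at which it differs from its next term, and put $l=j+m+2nj$. Then $l-j\in\M$ and $B(j\pi,l\pi)>0$, so $\Gamma_{jl}\ge cK^2$. We add the edge $(j,l)$.

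All edges have lengths divisible by $g$. From any $j<j_0$ the added edges lead upward to $[j_0,\infty)$. By B\'ezout's identity, taking the upward steps first, $j$ and $j+g$ are then joined by a path of bounded length, for every $j\geq1$.

Put $f_j^\circ=f_j$ for $j\le N'$, and $f_j^\circ=0$ for all $j>N'$. Consider an edge $(j,l)$ with $j\le N'$. By Lemma \ref{rates}, $cK^2(f^\circ_j-f^\circ_l)^2$ is at most $\Gamma_{jl}(f_j-f_l)^2$ if $l\le N'$, and at most $\Lambda_jf_j^2$ if $l>N'$. Each edge belongs to a bounded number of the above paths. The Cauchy--Schwarz inequality gives
\begin{equation}\label{coerc}
N\sum_{j\ge1}(f^\circ_{j+g}-f^\circ_j)^2\le C\,\En_K(f),
\end{equation}
and a second application of it gives \eqref{trace}.

For each residue $i$, interpolate linearly the values $f^\circ_{K,j}$ at the nodes $j/N$ with $j\equiv i\pmod g$, and extend by a constant to the left of the first node. By \eqref{coerc} these functions are bounded in $H^1(0,2)$, and they vanish for $u\ge1+g/N$. Along a subsequence they converge uniformly, and weakly in $H^1$, to a function $F_i$ with $F_i(1)=0$.

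Let $m\in\M$. The quotient $N(f^\circ_{K,j+m}-f^\circ_{K,j})/m$ is the mean of the derivative of the interpolant over $[j/N,(j+m)/N]$. The step function that takes this value on $[j/N,(j+g)/N)$, for $j\equiv i$, thus converges weakly in $L^2(0,1)$ to $F_i'$. By \eqref{limit} and weak lower semicontinuity,
\[
\liminf\frac1N\sum_{j\equiv i,\ \ve\le j/N\le1-\ve}\Gamma_{j,j+m}(f_{K,j+m}-f_{K,j})^2\ge\frac1g\int_\ve^{1-\ve}a_mF_i'^2du .
\]
We sum over $i$ and over $m\le m_0$, and then let $\ve\to0$ and $m_0\to\infty$. $\blacksquare$

\medskip
We say that $h_K$ converges to $h$ \emph{classwise} if $\max_j|h_{K,j}|$ is bounded and
\[
\frac gN\sum_{j\equiv i\ (\mathrm{mod}\ g)}h_{K,j}\,\vp(j/N)\to\int_0^1h\vp\,du\qquad\text{for all $i$ and all }\vp\in C([0,1]).
\]
This holds for every uniformly bounded sequence that converges in $L^2$. Let $\A_K'$ be the submatrix of $\A_K$ with indices less than $N$. Its form is $\En_K$ restricted to $\{f_N=0\}$.

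\begin{prop}\label{calculus}
Assume $\M\ne\emptyset$, and let $h_K\to h$ classwise. Then $\Phi(\A_K)h_K\to\Phi(\A)h$ in $L^2$ for every continuous function $\Phi$ on $[0,\infty)$ that vanishes at infinity. The same holds with $\A_K'$ in place of $\A_K$.
\end{prop}

\pf The vector $f_K=(1+\A_K)^{-1}h_K$ minimizes $\mathcal J_K(f)=\En_K(f)+\|f\|^2-2\langle h_K,f\rangle$. It has bounded energy, and it is uniformly bounded by the maximum principle. Define $\mathcal J$ in the same way from $\En$ and $h$. By Lemma \ref{limsup} and the density of $\mathcal C$, we have $\limsup\mathcal J_K(f_K)\le\min\mathcal J$. By Lemma \ref{liminf}, every subsequence has a further subsequence along which $\liminf\mathcal J_K(f_K)\ge g^{-1}\sum_i\mathcal J(F_i)$. Hence each $F_i$ is the unique minimizer $(1+\A)^{-1}h$, and $f_K$ converges to it in $L^2$.

By iteration the result holds for $\Phi(\lambda)=(1+\lambda)^{-n}$, $n\ge1$. The Stone--Weierstrass theorem and the bound $\|\Phi(\A_K)\|\le\sup|\Phi|$ give the general case. The proof for $\A_K'$ is identical, since the functions of $\mathcal C$ vanish at the index $N$. $\blacksquare$

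\subsection{Proof of Theorem \ref{thm1}}\label{pf1}

Define
\begin{gather*}
h_{K,j}=\frac{d\,M_{jj}}{|\DM|}=\nu_j\Big(1-\frac1{|\DM|}\int_{\DM}\cos\frac{2\sigma_jx}d\,dx\Big)\in(0,2],\\
\Pi_K[f](x)=\frac1N\sum_lf_l\Big(\cos\frac{\sigma_l(x-x_0)}d-\cos\frac{\sigma_l(x+x_0)}d\Big).
\end{gather*}
Since $\A_K$ is symmetric,
\begin{equation}\label{repr}
\HK(x,L)=\frac{\pi N}K\,\Pi_K\big[\nu\,e^{-L\A_K}h_K\big](x),
\end{equation}
and $\pi N/K\to1$.

By \eqref{disp} we have $e^{\mathrm i\sigma_jy}=e^{\mathrm ij\pi y}e^{-\mathrm iy\arcsin u_j}$. For $|y|\le2$ the last factor has total variation at most $\pi$ in $j$. Summation by parts gives, for $\vp\in C^1([0,1])$ and an integer $n\ge1$,
\begin{equation}\label{abel}
\Big|\frac1N\sum_{j\equiv i\ (\mathrm{mod}\ n)}\vp(j/N)e^{\mathrm i\sigma_jy}\Big|\le C_\vp\min\Big(1,\frac1{N|\sin(n\pi y/2)|}\Big).
\end{equation}

\paragraph{The mirror.} Let $D_K$ be the maximum in \eqref{mirror}, and fix $C_1>0$. If $|\DM|\le D_K/2$, all the points of $\DM$ are at distance at least $D_K/2\gg\lo$ from $(d/g)\mathbb Z$. Otherwise, the proportion of $\DM$ lying within $C_1\lo$ of this lattice is $O(\lo/D_K)$. In both cases this proportion tends to $0$. Averaging \eqref{abel}, with $n=g$ and $y=2x/d$, over $x\in\DM$ then shows that $h_K\to1$ classwise.

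The functions $\lambda\mapsto e^{-L\lambda}$, $L\in[L_0,L_1]$, form a compact set for the uniform norm. Proposition \ref{calculus} therefore gives
\begin{equation}\label{semi}
\sup_{L\in[L_0,L_1]}\big\|e^{-L\A_K}h_K-\T_1(L,\cdot)\big\|\to0 .
\end{equation}
If $|\DM|/\lo\to\infty$, then $h_K\to1$ in $L^2$, because $|h_{K,j}-\nu_j|\le d/(\sigma_j|\DM|)$. Using $(1-e^{-t})^2\le t$ and Lemma \ref{limsup}, we get for $\vp\in\mathcal C$
\[
\limsup_{K\to\infty}\ \sup_{L\le L_0}\|e^{-L\A_K}h_K-1\|\le2\|\vp-1\|+\sqrt{L_0\En(\vp)} .
\]
This extends \eqref{semi} to $L_0=0$. It also proves \eqref{semi} when $\M=\emptyset$, since then $\En(\vp)=0$.

\paragraph{The source.} We claim that if $f_K\to F$ in $L^1(0,1)$, then
\begin{equation}\label{source}
\sup_{x\in[0,d]}\Big|\Pi_K[f_K](x)-\int_0^1F(u)\cos\frac{Ku(x-x_0)}d\,du\Big|\to0 .
\end{equation}
Both terms are bounded by a multiple of the $L^1$ norm, so we may assume that $f_K=F\in C^1([0,1])$. The number $(x+x_0)/d$ stays in a compact subset of $(0,2)$. By \eqref{abel} with $n=1$, the second cosine in $\Pi_K$ contributes $O(1/N)$. Now let $y=(x-x_0)/d\in(-1,1)$. If $K|y|\ge C_1$, both the remaining sum and the integral are $O(1/C_1)$. If $K|y|\le C_1$, the sum is a Riemann sum for the integral, with an error $O((1+C_1)/N)$. This proves the claim.

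We apply \eqref{source} to $f_K=\nu e^{-L_K\A_K}h_K$, for an arbitrary convergent sequence $L_K\in[L_0,L_1]$. Since $K/d=2\pi\theta/\lo$, the theorem follows from \eqref{repr} and \eqref{semi}. $\blacksquare$

\subsection{Proof of Theorem \ref{thm2}}\label{pf2}

For a positive, bounded, continuous function $q$ on $(0,1)$, put
\[
\bar H[q](\tx)=\int_0^1uq(u)\sinc(2\pi u\tx)du\Big/\int_0^1uq(u)du ,
\]
and let $X_\ell[q]$ be the corresponding half-width. It is finite for $\ell>0$. An integration by parts gives $\bar H(\cdot,L)=\bar H[q_L]$, where
\[
q_L=-\partial_u\T_1(L,\cdot)\quad(0<L<\infty),\qquad q_\infty=-\psi_1' .
\]
The positivity of these functions is checked below. We write $\tilde q\prec q$ if $\tilde q/q$ is nonincreasing and not constant. This relation is transitive.

\begin{lem}\label{crossing}
Let $\tilde q\prec q$, $\ell\in[0,1)$ and $\tx>0$. Assume that $\ell\ge1/6$ or that $\tx\le1$. If $\bar H[q](\tx)\ge\ell$, then $\bar H[\tilde q](\tx)>\ell$. Consequently $X_\ell[\tilde q]>X_\ell[q]$ if $\ell\ge1/6$ or if $X_\ell[q]\le1$.
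\end{lem}

\pf The function $\sinc$ is decreasing on $[0,\pi]$, negative on $(\pi,2\pi)$, and less than $1/6$ beyond. So $\sinc(2\pi u\tx)-\ell$ is either positive on $(0,1)$, in which case there is nothing to prove, or it has a single zero $u_0\in(0,1)$, where it passes from positive to negative values. In the second case put $c_1=\tilde q(u_0)/q(u_0)>0$. Then
\[
\int_0^1u\,(\tilde q-c_1q)\,\big(\sinc(2\pi u\tx)-\ell\big)du>0,
\]
because the integrand is nonnegative and not identically zero. The conclusion follows. $\blacksquare$

\begin{lem}\label{order}
The functions $q_L$ are positive, and $q_{L'}\prec q_L$ for $0<L<L'\le\infty$.
\end{lem}

\pf The weak form of $\A\psi_n=\lambda_n\psi_n$ reads $-\ai\psi_n'=\lambda_n\int_0^u\psi_n$. Put
\[
e_n(u)=\sqrt{\lambda_n}\int_0^u\psi_n=-\frac{\ai\psi_n'}{\sqrt{\lambda_n}},\qquad\mu(du)=\frac{du}{\ai(u)} .
\]
The map $f\mapsto\ai f'$ is an isometry from $(\mathcal V,\En)$ onto $L^2(\mu)$, so $(e_n)$ is an orthonormal basis of $L^2(\mu)$. Moreover
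\begin{equation}\label{string}
e_n''=-\lambda_ne_n/\ai,\qquad e_n(0)=e_n'(1)=0 .
\end{equation}
Since $1/\ai$ is bounded, uniqueness for this differential equation shows that the $\lambda_n$ are simple and that $e_n(1)\ne0$. Also $e_1>0$ on $(0,1]$. By Parseval's identity $\sum_ne_n(u)^2/\lambda_n=u$, and the convergence is uniform by Dini's theorem. Hence
\[
p_L(u,y)=\sum_ne^{-\lambda_nL}e_n(u)e_n(y)
\]
is continuous on $[0,1]^2$. It is the heat kernel, with respect to $\mu$, of the operator $\mathbf D=-\ai\partial_u^2$ with the boundary conditions \eqref{string}. As $\langle1,\psi_n\rangle=e_n(1)/\sqrt{\lambda_n}$, we find
\[
\ai(u)q_L(u)=p_L(u,1),\qquad\ai q_\infty=\sqrt{\lambda_1}\,e_1 .
\]

The kernel $p_L$ is nonnegative and totally positive of order two:
\begin{equation}\label{tp}
p_L(u,y)p_L(u',y')\ge p_L(u,y')p_L(u',y)\qquad(u<u',\ y<y').
\end{equation}
We recall the classical argument \cite{km,karlin}. For $t>0$ the kernel of $(1+t\mathbf D)^{-1}$ has the form $w_-(\min(u,y))\,w_+(\max(u,y))$, with $w_\pm\ge0$, $w_-$ increasing and $w_+$ decreasing. Such a kernel satisfies \eqref{tp}. By the Cauchy--Binet formula, so does the kernel of $(1+L\mathbf D/n)^{-n}$. The latter converges pointwise to $p_L$, by dominated convergence in the eigenfunction expansion, since $(1+L\lambda/n)^{-n}\le(1+L\lambda)^{-1}$.

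Suppose that $p_L(u,1)=0$ for some $u>0$. For $t<L$ we have $p_L(u,1)=\int p_t(u,y)p_{L-t}(y,1)\mu(dy)$ and $p_{L-t}(1,1)>0$, so $p_t(u,1)=0$. By analyticity this holds for all $t>0$, which contradicts $e_1(u)e_1(1)>0$. Thus $q_L>0$.

For $L<L'<\infty$ the semigroup property gives
\[
\frac{q_{L'}(u)}{q_L(u)}=\int_0^1\frac{p_L(u,y)}{p_L(u,1)}\,p_{L'-L}(y,1)\,\mu(dy),
\]
which is nonincreasing in $u$ by \eqref{tp} with $y'=1$. Multiplying by $e^{\lambda_1L'}$ and letting $L'\to\infty$ gives the same for $q_\infty/q_L$. None of these ratios is constant, because all the $e_n(1)$ are nonzero and the $\lambda_n$ are distinct. $\blacksquare$

\begin{lem}\label{compare}
Let $\mathfrak a$ and $\tilde{\mathfrak a}$ be continuous on $(0,1)$ and bounded below by a positive constant. Let $w$ and $\tilde w$ be positive on $(0,1]$ and solve \eqref{string} with these coefficients and with eigenvalues $\lambda,\tilde\lambda>0$. If $\tilde{\mathfrak a}/\mathfrak a$ is nondecreasing and not constant, then $\tilde w/\tilde{\mathfrak a}\prec w/\mathfrak a$.
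\end{lem}

\pf The Wronskian $W=\tilde w'w-w'\tilde w$ vanishes at $0$ and at $1$, and
\[
W'=\frac{w\tilde w}{\tilde{\mathfrak a}}\Big(\lambda\frac{\tilde{\mathfrak a}}{\mathfrak a}-\tilde\lambda\Big).
\]
The last factor is nondecreasing, so $W$ first decreases and then increases. Hence $W\le0$, and $\tilde w/w$ is nonincreasing. It remains to multiply by $\mathfrak a/\tilde{\mathfrak a}$. $\blacksquare$

\medskip
We can now prove the theorem. For $0<L<L'\le\infty$ and $\ell\ge1/6$, Lemmas \ref{crossing} and \ref{order} give $X_\ell(L)<X_\ell(L')$. For any $\ell\in[0,1)$ we have $X_\ell(0)<X_\ell(L)$, because $X_\ell(0)\le1/2$ and $\sinc(2\pi u\tx)>\sinc(2\pi\tx)$ for $u<1$ and $0<\tx\le1/2$. The limit $X$ of $X_\ell(L)$ as $L\to\infty$ is at most $X_\ell(\infty)$. It satisfies $\bar H(X,\infty)=\ell$ by uniform convergence, so it equals $X_\ell(\infty)$. This proves the first part.

For the second part we use the explicit functions
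\[
a_*(u)=1+\frac{\pi u}{\sin\pi u},\qquad w_*(u)=\pi u+\sin\pi u,\qquad q_*=\frac{w_*}{a_*}=\sin\pi u .
\]
They satisfy \eqref{string} with eigenvalue $\pi^2$, and $\bar H[q_*](1)=0$. The partial fraction expansion of $1/\sin$ gives $a_*=2+\sum_{n\ge1}\kappa_nu^{2n}$, where $\kappa_n=2\sum_{i\ge1}(-1)^{i-1}i^{-2n}$. Here $\kappa_1=\pi^2/6$, and $15/8\le\kappa_n\le2$ for $n\ge2$. If $\theta^2\le\pi^2/12$, the Taylor coefficients of $(1-\theta^2u^2)a_*$ are therefore nonnegative, and that of $u^4$ is positive. So $b^2a_*$ is strictly increasing.

If $P$ is nonincreasing, then $b^2\ai$ is nonincreasing by \eqref{coef}, and $a_*/\ai$ is strictly increasing. Lemmas \ref{order} and \ref{compare} give $q_*\prec q_L$ for all $L\in(0,\infty]$. If $\bar H(1,L)$ were nonnegative, Lemma \ref{crossing} would give $\bar H[q_*](1)>0$, which is false. Hence $X_\ell(L)\le X_0(L)<1$ for all $\ell\in[0,1)$. The argument of the first part now applies at every level. $\blacksquare$

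\subsection{Proof of Theorem \ref{thm3}}\label{pf3}

Let $q^\pm$ be the function $q_\infty$ associated with the coefficient $a^\pm$. In each nonzero term of \eqref{coefexp}, $u^2a_m(u)$ is strictly increasing and $b(u)^2a_m(u)$ is strictly decreasing. Lemma \ref{compare} gives
\[
q^+\prec q_\infty\prec q^- .
\]

We have $q^-=u^2w$, where $w$ is strictly increasing, strictly concave and vanishes at $0$. Therefore $u^2\prec q^-\prec u^3$. Next,
\begin{align*}
s^3\int_0^1u^2\sin(su)du&=2s\sin s-(s^2-2)\cos s-2,\\
s^4\int_0^1u^3\sin(su)du&=(3s^2-6)\sin s-(s^3-6s)\cos s .
\end{align*}
The first expression is less than $-1$ at $s=4\pi/3$, and the second is larger than $3$ at $s=6\pi/5$. By Lemma \ref{crossing}, $\bar H[q^-](2/3)<0<\bar H[q^-](3/5)$. Since $\sinc$ decreases on $[0,4\pi/3]$, the function $\bar H[q^-]$ is strictly decreasing on $[0,2/3]$. Thus $3/5<X_0^-<2/3$.

Lemma \ref{crossing} now gives $X_\ell(\infty)>X_\ell^-$ for all $\ell\in[0,1)$ and all $n_1$. For the levels in the statement it also gives $X_\ell^+>X_\ell(\infty)$; when $\ell<1/6$ we use that $X_\ell(\infty)<1$ by Theorem \ref{thm2}.

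For optimality take $\gamma_0(x_1,x_2)=\cos(\pi x_1/d)\cos(\pi x_2/d)$, so that $\M=\{1\}$. Multiplying $\ai$ by a constant does not change $X_\ell(\infty)$. After such a normalization, $1/\ai$ converges uniformly to $1/a^+$ as $a\to\infty$, and to $1/a^-$ as $a\to0$. The function $e_1$ is the eigenfunction, for the largest eigenvalue, of the compact operator on $C([0,1])$ with kernel $\min(u,y)/\ai(y)$. This eigenvalue is simple and the operators converge in norm. Hence $\bar H(\cdot,\infty)$ converges uniformly to $\bar H[q^\pm]$.

As $a\to\infty$ we obtain $\liminf X_\ell(\infty)\ge X_\ell^+$, since $\bar H[q^+]>\ell$ on $[0,X_\ell^+)$. As $a\to0$ we obtain $X_\ell(\infty)\to X_\ell^-$, since $\bar H[q^-]$ is strictly decreasing on $[0,2/3]$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm4}}\label{pf4}

\paragraph{The bottom of the spectrum.} Let $\|f_K\|=1$, with $\En_K(f_K)$ bounded. By Lemma \ref{liminf} we may assume that the components $j<N$ converge uniformly to some $F\in\mathcal V$, and that $f_{K,N}/\sqrt N\to t$. Then $\|F\|^2+t^2=1$. The components $j<N$ are bounded, so the terms of $\En_K(f_K)$ that involve the index $N$ add up to at least $r_K(|f_{K,N}|-C)_+^2/N$. Therefore
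\begin{equation}\label{sum}
\liminf\En_K(f_K)\ge\En(F)+rt^2,
\end{equation}
with $t=0$ if $r=\infty$. The test vectors $\vp\in\mathcal C$ and the last basis vector $\mathbf e_N$ give $\limsup\Lambda_\infty(K)\le\min(\lambda_1,r)$. With \eqref{sum} we obtain $\Lambda_\infty(K)\to\min(\lambda_1,r)$.

Let $\Psi_K\ge0$ be a unit eigenvector for $\Lambda_\infty(K)$; it exists because $\En_K(|f|)\le\En_K(f)$. By \eqref{sum}, its limit $(F,t)$ is $(\psi_1,0)$ if $r>\lambda_1$, and $(0,1)$ if $r<\lambda_1$. Any limit of second eigenvectors is orthogonal to this pair. So the lower limit of the second eigenvalue is at least $\min(\lambda_2,r)$ in the first case, and at least $\lambda_1$ in the second. In both cases there is a uniform spectral gap, and
\begin{equation}\label{gap}
\big\|e^{\Lambda_\infty(K)L}e^{-L\A_K}h_K-\langle h_K,\Psi_K\rangle\Psi_K\big\|\le Ce^{-cL}.
\end{equation}

\paragraph{The case $r>\lambda_1$.} Here $\Psi_K\to\psi_1$ in $L^2$, and $\langle h_K,\Psi_K\rangle\to\int\psi_1>0$. For any sequence $L_K\to\infty$, it follows from \eqref{gap}, \eqref{repr} and \eqref{source} that $\HK(x,L_K)/\HK(x_0,L_K)-\bar H(\tx,\infty)\to0$ uniformly in $x$. Bounded sequences $L_K$ are covered by Theorem \ref{thm1}. This proves the first part.

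\paragraph{The case $r<\lambda_1$.} Now $\nu_N=O(K^{-2})$ and $N'=N-1$. Put $\Theta_j=\Gamma_{jN}/\nu_N$ for $j<N$. By \eqref{upper}, Lemma \ref{density} and the decay of $S$,
\begin{equation}\label{decay}
\Theta_j\le CK^2(N-j)^{-4},\qquad\Lambda_j\le CK^2(N-j)^{-3},\qquad j<N .
\end{equation}
Let $\G=(\A_K')^{-1}$. The $j$th column of $\G$, divided by $\G_{jj}$, is the unique minimizer of $\En_K$ under the constraints $f_j=1$ and $f_N=0$. The minimum is $1/(N\G_{jj})$. Truncation to $[0,1]$ does not increase the energy, so with \eqref{trace} we get
\[
0\le\G_{lj}\le\G_{jj}\le C(N-j)/N^2 .
\]
Let $\chi=\G\Theta$ and $\tau=\G1$, extended by $0$ at the index $N$. Then $0\le\chi_l\le C$ and $0\le\tau_j\le C(N-j)/N$. We show that, along subsequences, $\chi$ converges in $L^2$ to a positive constant.

\emph{Lower bound.} Since $\A_K'1=\Lambda+\nu_N\Theta$, we have
\[
N-1=\sum_j\tau_j\Lambda_j+\nu_N\sum_j\tau_j\Theta_j .
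\]
The last term equals $\nu_N\sum_l\chi_l=o(N)$. By \eqref{decay}, the indices $j<N-m_0$ contribute at most $CN/m_0$ to the first sum. Fixing $m_0$ large enough, we find an index $j\in[N-m_0,N-1]$ with $\tau_j\ge c/N$.

Fix $m\in\M$. As $g=1$, this index is joined to $N-m$ by a path of bounded length in the graph of Lemma \ref{liminf}. Taking the downward steps first, the path stays below $N$. For consecutive vertices $l,l'$ of the path, the equation $\A_K'\tau=1$ gives $(\A_K)_{ll}\tau_l\ge\Gamma_{ll'}\tau_{l'}$, so $\tau_l\ge c\,\tau_{l'}$ by Lemma \ref{rates}. Hence $\tau_{N-m}\ge c/N$. Since $\Theta_{N-m}\ge cK^2$, we obtain
\begin{equation}\label{mass}
\frac1N\sum_l\chi_l=\frac1N\sum_j\Theta_j\tau_j\ge c .
\end{equation}

\emph{The limit is constant.} Let $\vartheta\in\mathcal C$ be equal to $1$ on $[0,1-\ve]$. Expanding the squares and using $\A_K'\chi=\Theta$, we get
\[
\En_K(\vartheta\chi)=\langle\Theta,\vartheta^2\chi\rangle+\frac1N\sum_{j<l}\Gamma_{jl}\chi_j\chi_l(\vartheta_j-\vartheta_l)^2 .
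\]
This is bounded, by \eqref{decay} and Lemma \ref{limsup}. By Lemma \ref{liminf} and a diagonal argument, a subsequence of $\chi$ converges locally uniformly on $[0,1)$, and hence in $L^2$, to a function $\bar\chi$ with $\vartheta\bar\chi\in\mathcal V$.

Let $\vp\in\mathcal C$ vanish on $[1-2\ve,1]$. In terms of the associated bilinear forms,
\[
\En_K(\vartheta\chi,\vp)=\langle\Theta,\vp\rangle-\En_K((1-\vartheta)\chi,\vp).
\]
The first term tends to $0$ by \eqref{decay}. The second is bounded by $CN^{-1}\sum_{|j-l|\ge\ve N}\Gamma_{jl}\le C\,\Sigma(\ve N)$, which also tends to $0$. Applying Lemmas \ref{limsup} and \ref{liminf} to $\vp+s\vartheta\chi$, we find
\[
\En(\vp)+2s\,\En(\vartheta\bar\chi,\vp)\le\En(\vp+s\vartheta\bar\chi)\le\En(\vp)+Cs^2\qquad\text{for all }s\in\mathbb R .
\]
So $\int\ai\bar\chi'\vp'=0$. As $\ve$ is arbitrary, $\vp'$ can be any function in $C_c^\infty(0,1)$. Therefore $\bar\chi$ is a constant, and it is positive by \eqref{mass}.

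\emph{The profile.} By \eqref{sum} with $t=0$, the spectrum of $\A_K'$ lies above $\lambda_1-o(1)$. The first $N-1$ rows of the eigenvalue equation show that $\Psi_K$ is a positive multiple of $\mathbf e_N+\nu_N\tilde\chi$, where
\[
\tilde\chi=(\A_K'-\Lambda_\infty(K))^{-1}\Theta=\chi+\Lambda_\infty(K)\,(\A_K'-\Lambda_\infty(K))^{-1}\chi .
\]
We apply Proposition \ref{calculus} with $\Phi(\lambda)=1/(\lambda-r)$ for $\lambda\ge(r+\lambda_1)/2$. Since $\Lambda_\infty(K)\to r$, it gives $\tilde\chi\to\bar\chi\,\psi^{(r)}$ in $L^2$. The vector $\nu\Psi_K$ is a positive multiple of $\mathbf e_N+\nu\tilde\chi$, which has the same limit in $L^1$.

Finally, $\langle h_K,\Psi_K\rangle>0$ because $h_K$ has positive entries. By \eqref{repr} and \eqref{gap}, for each large $K$,
\[
\lim_{L\to\infty}\frac{\HK(x,L)}{\HK(x_0,L)}=\frac{\Pi_K[\mathbf e_N+\nu\tilde\chi](x)}{\Pi_K[\mathbf e_N+\nu\tilde\chi](x_0)} .
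\]
We conclude with \eqref{source}. The constant $\bar\chi$ cancels in the quotient, so the whole sequence converges. If $K^3\delta\to0$, then $r=0$ by \eqref{rK}, and $\psi^{(0)}=1$. $\blacksquare$

\subsection{Two Mirrors that Violate Condition (\ref{mirror})}\label{examples}

First take $\DM=[0,\lo/\theta]$. Then $h_K\to1-\sinc(4\pi u)$ in $L^2$. The proof of Theorem \ref{thm1} gives the same limit formula, with this function as initial condition instead of $1$. For small $L$ the resulting profile differs from $H$.

Next take $\gamma_0(x_1,x_2)=\cos(2\pi x_1/d)\cos(2\pi x_2/d)$, so that $g=2$. Let $x_0=d/2$, and let the mirror be centered at $d/2$ with $|\DM|=o(\lo)$. Put $h^*_j=1-\cos\sigma_j=1-(-1)^j\sqrt{1-u_j^2}$. By \eqref{repr},
\[
\HK(x_0,L)=\|e^{-L\A_K/2}h^*\|^2+o(1),\qquad\|h^*\|^2\to5/3 .
\]
We can approximate $h^*$ in $L^2$ by vectors $f_j=\vp_1(j/N)+(-1)^j\vp_2(j/N)$, with $\vp_1,\vp_2\in C_c^\infty(0,1)$.

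These vectors have bounded energy. Indeed, here $\sqrt{S(s)}=|s\sin s/(s^2-4\pi^2)|$. Let $j/N$ lie in the support of $\vp_2$ and let $l-j$ be odd. By \eqref{disp}, $|\sigma_l-\sigma_j|$ is at distance at least $\pi/2$ from $2\pi$, and $|\sin(\sigma_l-\sigma_j)|\le C|\sigma_l-\sigma_j|/K$. Hence $S(\sigma_l\pm\sigma_j)\le C/K^2$, and $\Gamma_{jl}\le C(j-l)^{-2}$ by \eqref{upper}. All the other terms of $\En_K(f)$ are controlled by Lemma \ref{limsup}.

Since $\|e^{-L\A_K/2}f-f\|^2\le L\,\En_K(f)/2$, we conclude that $\liminf\HK(x_0,L)>3/2$ for small $L>0$, whereas $H(0,L)\le1$.

\end{document}
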